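\documentclass{article}
\usepackage{amsmath}
\begin{document}
\title{Vanishing or nearly maximal CP violation\\ from broken $\mu-\tau$ symmetry with $m_1=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\mu-\tau$ symmetric neutrino mass matrix cannot produce the observed $\theta_{13}$. We take the symmetric matrix to be real and break the symmetry by a term with arbitrary size, arbitrary flavor direction and one arbitrary phase. For $m_1=0$ we solve this class exactly. A set of oscillation parameters can be obtained if and only if $\sin\delta=0$ or $\cos\delta=-\kappa\cot2\theta_{23}$, where $\kappa$ takes one of three values given in closed form by $\theta_{12}$, $\theta_{13}$ and $m_2/m_3$. We also determine the Majorana phase. The Jarlskog invariant therefore has a gap. Throughout the present $3\sigma$ ranges, either $J_{\rm CP}=0$, or $|J_{\rm CP}|>0.029$ and $\delta$ lies within $23^\circ$ of $\pm90^\circ$.
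\end{abstract}

\section{Introduction}

Solar, atmospheric, reactor and accelerator experiments have established that neutrinos are massive and that all three mixing angles are nonzero. The lightest mass, the nature of the mass term and the amount of leptonic CP violation remain unknown, and so does the reason for the observed mixing pattern.

A much studied explanation of this pattern is invariance under the interchange of $\nu_\mu$ and $\nu_\tau$ \cite{FN,Lam,XZreview}. It gives $\theta_{23}=\pi/4$ and $\theta_{13}=0$, so it must be broken, and the breaking may also be the source of CP violation. Damanik \cite{Damanik} added one imaginary, traceless, diagonal term of size $x$ to a real symmetric matrix. For $m_1=0$ he obtained $J_{\rm CP}\approx0.4644\,x$ and $x\approx0.0446\sin\delta$, which would let the Dirac phase grow continuously with the breaking.

For the normal hierarchy, the global fit NuFIT 7.0 (variant ATM-IC23) gives the following best-fit values and $3\sigma$ ranges \cite{NuFIT}:
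\begin{equation}\label{data}
\begin{aligned}
\Delta m^2_{21}&=7.451\ (7.241-7.662)\times10^{-5}\ {\rm eV}^2,\\
\Delta m^2_{31}&=2.514\ (2.469-2.563)\times10^{-3}\ {\rm eV}^2,\\
\sin^2\theta_{12}&=0.3039\ (0.2875-0.3212),\\
\sin^2\theta_{13}&=0.02240\ (0.02069-0.02400),\\
\sin^2\theta_{23}&=0.480\ (0.441-0.581).
\end{aligned}
\end{equation}
It also gives $\delta=(207^{+24}_{-38})^\circ$, with a $3\sigma$ range from $117^\circ$ to $406^\circ$.

Here we allow the breaking term to have any size, flavor direction and phase, and we find all solutions with $m_1=0$ without any expansion. The outcome is that CP violation in oscillations is either absent or nearly maximal. Section 2 defines the broken mass matrix and shows that $m_1=0$ leaves four cases. Section 3 solves them, evaluates $\delta$ and $J_{\rm CP}$, and examines the assumptions. Section 4 contains the conclusions.

\section{Broken $\mu-\tau$ symmetry with one phase}

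We consider Majorana neutrinos, take the charged lepton mass matrix to be diagonal, and write
\begin{equation}
M_\nu=V\,{\rm diag}(m_1,m_2,m_3)\,V^T
\end{equation}
with $V$ unitary. Let $c_{ij}=\cos\theta_{ij}$ and $s_{ij}=\sin\theta_{ij}$, and define the orthonormal row vectors
\begin{equation}
\begin{aligned}
h&=(c_{12}c_{13},\ s_{12}c_{13},\ s_{13}),\\
f&=(-c_{12}s_{13},\ -s_{12}s_{13},\ c_{13}),\\
g&=(-s_{12},\ c_{12},\ 0).
\end{aligned}
\end{equation}
Up to phases of rows and columns, the standard parametrization and the Jarlskog invariant \cite{Jarlskog} are
\begin{equation}\label{standard}
V=\begin{pmatrix}h\\ s_{23}e^{i\delta}f+c_{23}\,g\\ c_{23}e^{i\delta}f-s_{23}\,g\end{pmatrix},
\qquad
J_{\rm CP}=c_{12}s_{12}c_{23}s_{23}c_{13}^2s_{13}\sin\delta .
\end{equation}
The convention with $V^*$ in place of $V$ reverses the signs of the phases and does not affect our conclusions. Unless stated otherwise we assume $m_1=0<m_2<m_3$, $0<\theta_{ij}<\pi/2$, and
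\begin{equation}\label{ab}
m_2\,a>m_3\,b,\qquad a\equiv s_{12}^2c_{13}^2,\quad b\equiv s_{13}^2 .
\end{equation}
This inequality holds throughout the ranges (\ref{data}), and it implies $a>b$.

Several special forms of the breaking are understood. A real symmetric part with an imaginary breaking term has the $\mu-\tau$ reflection symmetry of Harrison and Scott \cite{HS} and Grimus and Lavoura \cite{GL}, which gives $\theta_{23}=\pi/4$ and $\delta=\pm\pi/2$ (see also \cite{KY}, and \cite{LYZ} for a massless neutrino). Chen et al.\ \cite{Chen} generalized the reflection so that $\sin^2\delta\,\sin^22\theta_{23}$ becomes a free constant. Mohapatra and Rodejohann \cite{MR} studied a phase placed in a single entry. Ge, He and Yin \cite{GHY} derived both $\mu-\tau$ and CP breaking from one soft term in the minimal seesaw, and Baba and Yasu\`e \cite{BY} analyzed approximately symmetric matrices with $\det M_\nu=0$. Both of these works use expansions in the breaking and numerical analysis. The sum rule equivalent to $|V_{\mu1}|=|V_{\tau1}|$ was obtained by Ge, Dicus and Repko \cite{GDR} and studied by Xing and Zhou \cite{XZ}. Fukuyama and Mimura \cite{FM} found its leading-order form for rank-two matrices. They argued that $\mu-\tau$ breaking prefers a large phase, while noting that general breaking gives no rigid relation. We identify below a class in which this preference is a strict alternative, and we list every solution in the class.

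The class is
\begin{equation}\label{M}
M_\nu=\begin{pmatrix}P&Q&Q\\Q&R&S\\Q&S&R\end{pmatrix}
+e^{i\phi}\begin{pmatrix}0&y&-y\\y&x&0\\-y&0&-x\end{pmatrix},
\end{equation}
with seven arbitrary real parameters $P,Q,R,S,x,y,\phi$. The first term is the general real $\mu-\tau$ symmetric matrix. The second is the general matrix that is odd under the interchange and carries a single phase. It leaves the trace unchanged. The matrix of Ref.~\cite{Damanik} is the case $y=0$, $\phi=-\pi/2$.

Multiplying out shows that $M_\nu=W(\phi)\,N\,W(\phi)^T$, where
\begin{equation}\label{WN}
\begin{gathered}
W(\phi)=\frac1{\sqrt2}\begin{pmatrix}\sqrt2&0&0\\0&1&e^{i\phi}\\0&1&-e^{i\phi}\end{pmatrix},\\
N=\begin{pmatrix}P&\sqrt2\,Q&\sqrt2\,y\\ \sqrt2\,Q&R+S&x\\ \sqrt2\,y&x&(R-S)e^{-2i\phi}\end{pmatrix}.
\end{gathered}
\end{equation}
The matrix $W$ is unitary, and $N$ has only one entry that can be complex.

For the moment let $m_1$ be arbitrary. Let $v$ be the first column of $V$, and put $n=W^Tv^*$. Then $n$ is a unit vector, and $M_\nu v^*=m_1v$ becomes $Nn=m_1n^*$. Hence $|n^\dagger Nn|\le m_1$. The real part of $N$ is symmetric and does not contribute to ${\rm Im}(n^\dagger Nn)$, so
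\begin{equation}
{\rm Im}(n^\dagger Nn)=-(R-S)\sin2\phi\,|n_3|^2,\qquad |n_3|^2=\tfrac12|V_{\mu1}-V_{\tau1}|^2 .
\end{equation}
In the phase convention of Eq.~(\ref{M}) we therefore have the exact bound
\begin{equation}\label{bound}
m_1\ \ge\ \tfrac12\,|R-S|\,|\sin2\phi|\,|V_{\mu1}-V_{\tau1}|^2 .
\end{equation}
For $m_1=0$, at least one of the following four conditions must hold:
\begin{equation}\label{cases}
{\rm (A)}\ \sin\phi=0,\quad
{\rm (B)}\ \cos\phi=0,\quad
{\rm (C)}\ R=S,\quad
{\rm (D)}\ V_{\mu1}=V_{\tau1}.
\end{equation}

In each case the mixing matrix will turn out to be $W(\chi)\,O$, up to column phases, with $\chi$ real and $O$ real orthogonal. By changing the signs of columns we can make the first row of $O$ equal to $h$. The other two rows are then an orthonormal basis of the plane spanned by $f$ and $g$. The sign of the third row can be reversed by $\chi\to\chi+\pi$. It is thus enough to consider
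\begin{equation}\label{O}
O(\psi)=\begin{pmatrix}h\\ \cos\psi\,f-\sin\psi\,g\\ \sin\psi\,f+\cos\psi\,g\end{pmatrix}.
\end{equation}
The second row of $W(\chi)O(\psi)$ is $\alpha f+\beta g$, with
\begin{equation}
\alpha=\frac{\cos\psi+e^{i\chi}\sin\psi}{\sqrt2},\qquad
\beta=\frac{-\sin\psi+e^{i\chi}\cos\psi}{\sqrt2}.
\end{equation}
Comparison with Eq.~(\ref{standard}) gives $\cos2\theta_{23}=|\beta|^2-|\alpha|^2$ and $\sin2\theta_{23}\,e^{i\delta}=2\alpha\beta^*$, that is,
\begin{equation}\label{dict}
\begin{aligned}
\cos2\theta_{23}&=-\cos\chi\,\sin2\psi,\\
\sin2\theta_{23}\cos\delta&=\cos\chi\,\cos2\psi,\\
\sin2\theta_{23}\sin\delta&=-\sin\chi .
\end{aligned}
\end{equation}
A parametrization of this kind was used in Ref.~\cite{Chen}. If $\sin2\psi\neq0$, elimination of $\chi$ gives
\begin{equation}\label{rule}
\cos\delta=-\kappa\cot2\theta_{23},\qquad\kappa=\cot2\psi .
\end{equation}
Conversely, suppose that $\theta_{23}$ and $\delta$ obey Eq.~(\ref{rule}). Then the squares of $-\cos2\theta_{23}/\sin2\psi$ and $-\sin2\theta_{23}\sin\delta$ add up to one. Taking these two numbers as $\cos\chi$ and $\sin\chi$ solves all of Eq.~(\ref{dict}).

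\section{Dirac phase and Jarlskog invariant}

In case (A) the matrix $M_\nu$ is real and CP is conserved. Every real symmetric matrix has the form (\ref{M}) with $\phi=0$, so all masses and angles occur with $\delta=0$ or $\pi$.

In cases (B) and (C) the matrix $N$ is real. Thus $N=O\,{\rm diag}(0,\lambda_2,\lambda_3)\,O^T$ with $\lambda_i=\pm m_i$, and Eq.~(\ref{dict}) applies with $\chi=\phi$ or $\phi+\pi$. Case (B) has $\cos\chi=0$. This is the known reflection-symmetric solution $\theta_{23}=\pi/4$, $\delta=\pm\pi/2$, and it obeys Eq.~(\ref{rule}) for every $\kappa$.

In case (C) the phase $\phi$ is free, but $N_{33}=0$. By Eq.~(\ref{O}) this means
\begin{equation}
\lambda_2\,(c_{12}\cos\psi-s_{12}s_{13}\sin\psi)^2+\lambda_3\,c_{13}^2\sin^2\psi=0 .
\end{equation}
This equation excludes $\sin\psi=0$. It therefore requires $\lambda_2\lambda_3<0$ and $\cot\psi=t_\pm$, where
\begin{equation}\label{kpm}
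t_\pm=\frac{s_{12}s_{13}\pm c_{13}\sqrt{m_3/m_2}}{c_{12}},\qquad
\kappa_\pm=\frac12\Big(t_\pm-\frac1{t_\pm}\Big).
\end{equation}
Both $t_\pm$ are nonzero, because Eq.~(\ref{ab}) gives $s_{13}<c_{13}$. Hence Eq.~(\ref{rule}) holds with $\kappa=\kappa_+$ or $\kappa_-$.

Every point on these two curves is attained. Given such a point, choose $\cot\psi=t_\pm$ and determine $\chi$ as at the end of section 2. The matrix $N=O(\psi)\,{\rm diag}(0,-m_2,m_3)\,O(\psi)^T$ is real and has $N_{33}=0$. So $W(\chi)NW(\chi)^T$ has the form (\ref{M}) with $\phi=\chi$ and $R=S$, and it has the required masses and mixing.

In case (D) we have $n_3=0$, so the equation $Nn=0$ involves only the first two columns of $N$, which are real. The kernel is one-dimensional, and we may choose $n$ real. The unitary matrix $W(0)^TV$ then has first column $(n_1,n_2,0)^T$. Its other two columns are combinations of $(0,0,1)^T$ and $(w_1,w_2,0)^T$, where $w=(-n_2,n_1)^T$. Their coefficients form a $2\times2$ unitary matrix. We rephase these two columns so that the coefficients of $w$ are real. By unitarity, the other two coefficients are then real multiples of one phase $e^{i\chi}$. It follows that
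\begin{equation}\label{L}
M_\nu=W(\chi)\,L\,W(\chi)^T,\qquad L=O(\psi)\,{\rm diag}(0,\mu_2,\mu_3)\,O(\psi)^T,
\end{equation}
with $\mu_i$ complex, $|\mu_i|=m_i$, and $O_{31}=0$. The last condition gives $\cot\psi=-c_{12}s_{13}/s_{12}$. So Eq.~(\ref{rule}) holds with
\begin{equation}\label{k0}
\kappa_0=\frac{s_{12}^2-c_{12}^2s_{13}^2}{2s_{12}c_{12}s_{13}},
\end{equation}
which is the sum rule of Refs.~\cite{GDR,XZ}.

It remains to find which matrices (\ref{L}) with $O_{31}=0$ belong to the class (\ref{M}). The matrix $W(0)^TM_\nu W(0)$ annihilates the real vector $(n_1,n_2,0)^T$, which is the first column of $O$ up to a sign. Its upper $2\times2$ block is therefore a multiple of $ww^T$, and the upper part of its third column is a multiple of $w$. So the breaking automatically has a single phase. Since $w_1^2=a+b\neq0$, the $\mu-\tau$ symmetric part is real exactly when the two diagonal entries $L_{11}$ and $e^{2i\chi}L_{33}$ are real. The third row of $O$ is a unit vector orthogonal to $h$ with $O_{31}=0$, which gives
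\begin{equation}
L_{11}=\mu_2a+\mu_3b,\qquad L_{33}=\frac{\mu_2b+\mu_3a}{a+b}.
\end{equation}
The common phase of $\mu_2$ and $\mu_3$ is unobservable and can be chosen to make $L_{11}$ real. The only condition left is ${\rm Im}(e^{2i\chi}L_{33}L_{11}^*)=0$. In terms of the Majorana phase $\sigma=\arg(\mu_2/\mu_3)$, it reads
\begin{equation}\label{sigma}
{\rm Im}\Big\{e^{2i\chi}\Big[(m_2^2+m_3^2)\,ab+m_2m_3\big(a^2e^{-i\sigma}+b^2e^{i\sigma}\big)\Big]\Big\}=0 .
\end{equation}
As $\sigma$ varies, the square bracket traces an ellipse with center $(m_2^2+m_3^2)ab$. Its semi-axes are $m_2m_3(a^2+b^2)$ along the real direction and $m_2m_3(a^2-b^2)>0$ along the imaginary direction. The origin lies inside the ellipse, because by Eq.~(\ref{ab})
\begin{equation}
m_2m_3(a^2+b^2)-(m_2^2+m_3^2)\,ab=(m_2a-m_3b)(m_3a-m_2b)>0 .
\end{equation}
Every line through the origin thus meets the ellipse twice, and Eq.~(\ref{sigma}) has exactly two solutions $\sigma$ for each $\chi$. Hence every point of the curve with $\kappa=\kappa_0$ is also attained.

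The four cases are exhaustive, so we have proved the following result.

\begin{quote}
\emph{Let $m_1=0<m_2<m_3$, $0<\theta_{ij}<\pi/2$ and $m_2s_{12}^2c_{13}^2>m_3s_{13}^2$. A matrix of the form (\ref{M}) with these masses and angles and with Dirac phase $\delta$ exists if and only if}
\begin{equation}\label{main}
\sin\delta=0\qquad\text{or}\qquad\cos\delta=-\kappa\cot2\theta_{23},\quad\kappa\in\{\kappa_0,\kappa_+,\kappa_-\},
\end{equation}
\emph{where $\kappa_0$ and $\kappa_\pm$ are given by Eqs.~(\ref{k0}) and (\ref{kpm}).}
\end{quote}

The effective mass in neutrinoless double beta decay is $m_{ee}=|m_2a\,e^{i\sigma}+m_3b|$. Here $\sigma=0$ or $\pi$ in cases (A) and (B), $\sigma=\pi$ in case (C), and $\sigma$ solves Eq.~(\ref{sigma}) in case (D).

On the three curves, Eq.~(\ref{dict}) gives $\cos^2\chi=(1+\kappa^2)\cos^22\theta_{23}$. Every solution with $J_{\rm CP}\neq0$ therefore has
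\begin{equation}\label{J}
|J_{\rm CP}|=\tfrac12\,c_{12}s_{12}c_{13}^2s_{13}\sqrt{1-(1+\kappa^2)\cos^22\theta_{23}} .
\end{equation}

We now insert the data. The best-fit values (\ref{data}) give $m_2=8.63$ meV, $m_3=50.14$ meV and
\begin{equation}
\kappa_0=2.09,\qquad\kappa_+=1.31,\qquad\kappa_-=-1.20 .
\end{equation}
The corresponding phases are $\delta=265^\circ$, $267^\circ$ and $273^\circ$, together with their opposites. Case (C) predicts $m_{ee}=1.44$ meV.

Over the full ranges (\ref{data}), $\kappa_0$ is positive and is largest at the largest $\theta_{12}$ and the smallest $\theta_{13}$, where $\kappa_0<2.29$. In the same ranges $2.6<|t_\pm|<3.1$, so $|\kappa_\pm|<1.4$. We also have $|\cos2\theta_{23}|\le0.162$ and $\frac12c_{12}s_{12}c_{13}^2s_{13}>0.0318$. Equations (\ref{main}) and (\ref{J}) then give
\begin{equation}\label{gap}
J_{\rm CP}=0\qquad\text{or}\qquad|\sin\delta|>0.92,\quad|J_{\rm CP}|>0.029 .
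\end{equation}
In the second alternative $\delta$ lies within $23^\circ$ of $\pm90^\circ$. Both alternatives are compatible with the present $3\sigma$ range of $\delta$, but the best-fit value $207^\circ$ lies between them.

The diagonal breaking of Ref.~\cite{Damanik} can now be solved for an arbitrary phase. For $y=0$, the condition $\det N=0$ reads
\begin{equation}\label{det}
(R-S)\big[P(R+S)-2Q^2\big]=P\,x^2e^{2i\phi}.
\end{equation}
Here $|P|=m_{ee}>0$ by Eq.~(\ref{ab}), and $x\ne0$ because the first row of $V$ has no zero. So $e^{2i\phi}$ is real: a massless neutrino forces the breaking to be real or imaginary.

In the imaginary case $N$ is real and tridiagonal. With $e_1=(1,0,0)^T$ we have $\det(e_1,Ne_1,N^2e_1)=2Q^2x$. In the eigenbasis of $N$ the same determinant is of Vandermonde type, with modulus $c_{12}s_{12}c_{13}^2s_{13}\,|\lambda_2\lambda_3(\lambda_3-\lambda_2)|$. Using also $(N^2)_{11}=P^2+2Q^2$, we obtain
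\begin{equation}\label{x}
|J_{\rm CP}|=\frac{Q^2\,|x|}{m_2m_3(m_3\mp m_2)},\qquad
2Q^2=m_2^2a+m_3^2b-(m_2a\pm m_3b)^2 ,
\end{equation}
with the upper signs for $\lambda_2\lambda_3>0$. The best-fit $\theta_{12}$, $\theta_{13}$ and masses require $|x|=18.6$ meV or $22.4$ meV, which is not small. Since $|\sin\delta|=1$ for this matrix, $J_{\rm CP}$ depends on $x$ through the mixing angles and not through $\delta$. Equation (\ref{x}) replaces the relation $x\approx0.0446\sin\delta$, which came from inserting the measured masses and angles into the unbroken matrix.

The solutions with nonmaximal $\theta_{23}$ need no tuning of the determinant. They arise from the seesaw formula $M_\nu=-m_DM_R^{-1}m_D^T$ with two singlets and one complex breaking parameter $z$, all other entries being real:
\begin{align}
{\rm (C)}:\quad&m_D=\begin{pmatrix}p_1&q_1\\p_2&q_2+z\\p_2&q_2-z\end{pmatrix},&
M_R&=\begin{pmatrix}0&\Lambda\\\Lambda&0\end{pmatrix},\\
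{\rm (D)}:\quad&m_D=\begin{pmatrix}p_1&0\\p_2&p_3\\p_2&-p_3\end{pmatrix},&
M_R&=\begin{pmatrix}\Lambda_1&z\\z&\Lambda_2\end{pmatrix}.
\end{align}
The first has the heavy Dirac pair of Ref.~\cite{Gavela} and gives Eq.~(\ref{M}) with $R=S=-2p_2q_2/\Lambda$. The second is a soft breaking in the spirit of Ref.~\cite{GHY}. It gives Eq.~(\ref{M}) up to the overall phase of $\det M_R$, with null vector $(2p_2,-p_1,-p_1)^T$.

The gap is stable. For each $\epsilon>0$ there is an $\eta>0$ with the following property: if $M_\nu$ has oscillation parameters in the ranges (\ref{data}), has $m_1<\eta$, and is within a distance $\eta$ of the class (\ref{M}), then $|\sin\delta|<\epsilon$ or $|\sin\delta|>0.92$. Otherwise there would be a sequence of counterexamples with $\eta\to0$, which is bounded because $\|M_\nu\|=m_3$. The class (\ref{M}) is closed, and the oscillation parameters are continuous in these ranges. A limit point would thus have $m_1=0$ and $\epsilon\le|\sin\delta|\le0.92$, contrary to Eq.~(\ref{gap}). This argument does not give a numerical value for $\eta$.

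Finally, none of the assumptions can simply be dropped. To see this we use $T={\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})$ with $H=M_\nu M_\nu^\dagger$, which satisfies $|T|=|J_{\rm CP}\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}|$ \cite{Jarlskog}.
\begin{enumerate}
\item \emph{Free $m_1$.} The function $T$ is analytic in the seven parameters of Eq.~(\ref{M}). It vanishes at $\phi=0$ but not identically. Arbitrarily small nonzero values of $J_{\rm CP}$ therefore occur near any real solution.

\item \emph{Complex symmetric part.} If $R-S$ may be complex, then $W(\chi)NW(\chi)^T$ is allowed for every real $N$ and every $\chi$. Equation (\ref{dict}) then gives every pair $(\theta_{23},\delta)$.

\item \emph{Two phases in the breaking.} Let $A$ be a real symmetric $2\times2$ matrix, $p$ a real two-component vector, $s$ a real number and $\varepsilon$ the antisymmetric unit matrix. Put
\[
W(0)^TM_\nu W(0)=\begin{pmatrix}A&-Au\\-u^TA&u^TAu\end{pmatrix},\qquad u=p+is\,\varepsilon Ap .
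\]
This matrix is singular. Its $\mu-\tau$ symmetric part is real, because $p^TA\varepsilon Ap=0$. At $s=0$ it gives every real solution with $V_{\mu1}\neq V_{\tau1}$. For $p=p_0/s$ and $s\to\infty$ it gives every solution with invertible $A$ and imaginary $u$. By Eq.~(\ref{det}) these include the CP-violating matrices of Eq.~(\ref{x}). So $T$ is a nonzero polynomial in $A,p,s$ that vanishes at $s=0$, and arbitrarily small nonzero $J_{\rm CP}$ occurs again.

\item \emph{Inverted hierarchy.} For $m_3=0$, case (D) becomes $V_{\mu3}=V_{\tau3}$, so that $\theta_{23}=\pi/4$. The ellipse argument, with $(m_2,m_3,a,b)$ replaced by $(m_1,m_2,c_{12}^2c_{13}^2,s_{12}^2c_{13}^2)$, then gives a solution for every $\delta$.
\end{enumerate}

\section{Conclusions}

We have found all neutrino mass matrices with $m_1=0$ in which a real $\mu-\tau$ symmetric part is broken by a term with one phase. Besides CP conservation, the possibilities are exactly three curves $\cos\delta=-\kappa\cot2\theta_{23}$, which cross at the reflection-symmetric points. These points and the curve with $\kappa_0$ were known from special constructions. To our knowledge, the two mass-dependent curves with $\kappa_\pm$, the Majorana condition (\ref{sigma}), the completeness of the list and the resulting gap are new. With present data the class gives either $J_{\rm CP}=0$ or $|J_{\rm CP}|>0.029$, whatever the size, direction and phase of the breaking. A measurement establishing $0<|\sin\delta|<0.92$, for example near the present best fit, would exclude the whole class for $m_1=0$.

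\end{document}
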